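\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dm}{\delta m^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cX}{{\cal X}}
\begin{document}

\begin{center}
{\Large\bf A sum rule for active--sterile oscillations:\\
How much lepton asymmetry can a given mixing produce?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Upper bounds are derived for the lepton asymmetry $L$ produced in the
early universe by oscillations of active neutrinos into lighter sterile
ones. They follow from the momentum dependent kinetic equations, with the
usual relaxation collision term, without the static, adiabatic or
Landau--Zener approximation. They hold for every solution, however often
$L$ changes sign. For $\sin2\theta\le10^{-2}$, and apart from the initial
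asymmetry and an explicit remainder, $|L|$ never exceeds
$6.8\cdot10^{36}\,(|\dm|/{\rm eV}^2)\sin^82\theta$. A chemical potential
in the collision term changes this by a known factor, which tends to one
at small $L$. Treating the coefficients of the equations as free
parameters, we exhibit solutions that attain this law up to a rescaling
of $\sin2\theta$ by about 20\%. The main tool is a nonperturbative sum
rule for the spectrum of sterile neutrinos, valid for any mixing angle
and any history of the matter potential.
\end{abstract}

When an active neutrino mixes with a sterile one in the primeval plasma,
the oscillations change the potential that controls them. This potential
is~\cite{notzold}
\beq
V=\pm\,2\sqrt2\,G_F\,n_\gamma L-C\,G_F^2T^4p\,,
\label{pot}
\eeq
where the upper sign is for neutrinos, $p$ is the momentum and $C>0$
depends on the flavor. The quantity $L$ is
$(n_{\nu_a}-n_{\bar\nu_a})/n_\gamma$ plus a constant due to the other
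species. If the sterile state is the lighter one, $\dm<0$, there is a
resonance. Its position in momentum depends on $L$, while $L$ is a
momentum integral of what has been converted before. Collisions damp the
oscillations and refill the active states, so one has to solve nonlinear
integro-differential equations for the density matrix~\cite{kinetic}.

The instability of the state $L=0$ was pointed out in
ref.~\cite{barbieri}. It was found in refs.~\cite{ftv,fv} to produce a
large asymmetry, close to the value $3/8$ that corresponds to converting
all antineutrinos. Dolgov, Hansen, Pastor and Semikoz~\cite{dhps} looked
for the largest possible asymmetry analytically and obtained about
$10^{-4}$ for $\dm=-1$~eV$^2$. Their expansion turned out to fail in the
late, resonance dominated stage~\cite{comment}, so this limit does not
hold. Buras and Semikoz~\cite{buras} replaced it by a maximum computed for
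one resonance that crosses the spectrum once and converts completely.
That maximum is independent of the mixing angle and tends to $3/8$.

The dependence on the angle has been estimated by a saddle point
method~\cite{dolgov01}, and obtained both numerically and in the
Landau--Zener approximation by Di Bari and Foot~\cite{dibari01}. The
analytic treatments suppose that the resonance moves smoothly and
monotonically. This has not been deduced from the kinetic equations. Rapid
changes of the sign of $L$ were seen in some momentum dependent
computations~\cite{sign} and attributed to limited resolution in
another~\cite{hannestad}, and slower ones are reported in
ref.~\cite{dibari01}. Recent work beyond the Landau--Zener
formula~\cite{dibari26} concerns a single two-level system in a prescribed
potential. We know of no bound on $L$ that depends on the mixing angle and
has been shown to hold for all solutions. Such bounds are obtained here,
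in eqs.~(\ref{LT}) and (\ref{main})--(\ref{eighth}).

The derivation has four steps. First, the density matrix is bounded in
terms of a single wave function with a non-Hermitian Hamiltonian. Second,
this wave function is continued to complex momentum, where it stays
bounded because $\dm<0$. Its value at one imaginary momentum then limits
the total conversion at real momenta, which is the sum rule. Third, we
evaluate it on two rays in the complex plane. No resonance occurs there,
so the error can be bounded explicitly, and we find that the sum rule
receives contributions essentially only while the resonance lies inside
the thermal spectrum. Fourth, a small $L$ cannot keep the resonance there
for long, and this closes the inequality for $L$. Afterwards we show that
the result is nearly attained. The second step adapts the idea behind the
trace formula of inverse scattering, also known as the nonlinear
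Plancherel relation~\cite{zs}. What has to be added is the treatment of
collisions, of the thermal potential and of the feedback of $L$.

We use the variables $y=p/T$ and $q=(T_*/T)^3$ of ref.~\cite{dhps}, and a
prime denotes $d/dq$. Here $T_*$ is the temperature at which the vacuum
and thermal terms cancel for $y=1$. Temperatures are in MeV and $\dm$ is
in eV$^2$. With $\Delta=|\dm|\cos2\theta$ one has $T_*=18.7\,\Delta^{1/6}$
for $\nu_e$. Let $\sigma=+1$ for neutrinos and $\sigma=-1$ for
antineutrinos, and let $A=|a\rangle\langle a|$ project on the active
state. The kinetic equations are
\begin{align}
\rho_\sigma'&=-i\left(H_\sigma\rho_\sigma-\rho_\sigma H_\sigma^\dagger\right)
 +\frac{2K\epsilon y}{q^2}\,g_\sigma A\,,\label{qke}\\
H_\sigma&=K\left[\frac My+\left(\sigma v-(1+i\epsilon)\frac y{q^2}\right)A\right],
\qquad v=\beta Lq^{-4/3},\label{ham}\\
L&=L_0+\frac1{4\zeta(3)}\int_0^\infty dy\,y^2
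 \left(\rho_{-,ss}-\rho_{+,ss}\right).\label{L}
\end{align}
The last line expresses conservation of total lepton number. In the basis
$(a,s)$ the mass matrix is
\beq
M=\begin{pmatrix}1+\lambda t&\lambda\\ \lambda&\lambda t\end{pmatrix},
\qquad t=\tan\theta,\qquad
\lambda=\frac{\tan2\theta}2=\frac t{1-t^2}\,,
\eeq
with $0<\theta<\pi/4$. We have added a multiple of the unit matrix so that
$\det M=0$ and $M\ge0$. For 10.75 relativistic degrees of freedom,
\beq
K=3.74\cdot10^8\,\frac{\Delta}{T_*^3}\,,\qquad
\beta=16.07\,\frac{T_*^4}{\Delta}\,,\qquad
\kappa\equiv2\pi K\lambda t\simeq\frac\pi2K\sin^22\theta\,.
\label{par}
\eeq
The evolution starts at any $q_0>0$ from $\rho_\sigma=g_\sigma A$. None of
our bounds depends on $q_0$.

The damping constant $\epsilon$ is about $0.008$ for $\nu_e$ and $0.02$
for $\nu_{\mu,\tau}$. We allow it to depend on $q$ and $\sigma$, and we
allow any repopulation function $g_\sigma(y,q)$, subject to
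\beq
0\le\epsilon\le0.02\,,\qquad 0\le g_\sigma\le\chi f(y)\,,\qquad
f=(e^y+1)^{-1}.
\label{hyp}
\eeq
Both may depend on the solution. The equations of
refs.~\cite{dhps,dolgov01} have $g_\sigma=f$ and $\chi=1$. Fermi
distributions with chemical potentials up to $\xi T$ are covered by
$\chi=e^\xi$. In chemical equilibrium $\xi$ is at most 1.47 times the
neutrino asymmetry.

Thermal averages are taken with the weight $\phi=y^2f$:
\beq
\langle F\rangle=\frac1{N_0}\int_0^\infty dy\,\phi F\,,\qquad
N_0=\frac32\zeta(3)=1.803\,.
\eeq
The function $\phi$ has a single maximum, at $y=2.22$, and $\phi<0.483$.

Now take any solution of eqs.~(\ref{qke})--(\ref{L}) and regard its
potential $v(q)$ as given. Omitting the index $\sigma$, define
\beq
\psi'=-iH\psi\,,\quad\psi(q_0)=|s\rangle\,,\qquad
P=1-|\psi_s|^2,\quad X=-\ln|\psi_s|^2.
\label{psi}
\eeq
If $U(q,q_1)$ is the propagator of this equation, then
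\beq
\rho(q)=g(q_0)\,U(q,q_0)AU^\dagger(q,q_0)
+\int_{q_0}^qdq_1\,\frac{2K\epsilon y}{q_1^2}\,g(q_1)\,
U(q,q_1)AU^\dagger(q,q_1)\,.
\eeq
The matrices multiplying $g$ are nonnegative, so $\rho$ increases with
$g$. For $g=1$ the unit matrix solves eq.~(\ref{qke}), and the solution
with our initial condition is $1-\psi\psi^\dagger$. Hence
\beq
0\le\rho\le\chi f\,(1-\psi\psi^\dagger)\,,
\label{red}
\eeq
and for $g=f$ one has exactly $\rho=f(1-\psi\psi^\dagger)$. Each momentum
mode is thus a stable level coupled to a decaying one. For a linear sweep
this problem was solved in ref.~\cite{akulin}.

Equation~(\ref{red}) gives $\rho_{ss}\le\chi fP$ and
$|\rho_{as}|\le(\rho_{aa}\rho_{ss})^{1/2}\le\chi f\sqrt P$. Let $n(q)$ be
the largest value of $\langle P_\pm\rangle$ reached up to time $q$, and
$\Lambda(q)$ the largest value of $|L|$. Then
\beq
\Lambda\le|L_0|+\frac38\chi n\,,\qquad
|L'|\le0.94\,\chi K\lambda\sqrt n\,.
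\label{apriori}
\eeq
For the second inequality we used $|\rho_{ss}'|\le2K\lambda|\rho_{as}|/y$
and the Schwarz inequality $\int dy\,yf\sqrt P\le(N_0\,n\ln2)^{1/2}$.
Since $P=1-e^{-X}$ is concave in $X$, we also have
\beq
\langle P\rangle\le1-e^{-\langle X\rangle}.
\label{jensen}
\eeq
It remains to bound $\langle X\rangle$.

To do so, replace $y$ in eq.~(\ref{psi}) by a complex variable $z$,
keeping $v(q)$ fixed. The solution is analytic for $z\ne0$. The
anti-Hermitian part of $H$ is
\beq
\frac{H-H^\dagger}{2i}
=K\left[M\,\im\frac1z-\frac{A}{q^2}\,\im\big((1+i\epsilon)z\big)\right].
\eeq
Both terms are nonpositive in the sector
$0\le\arg z\le\pi-\arctan0.02$. This is where the sign of $\dm$ is used.
In this sector $|\psi_s|\le\|\psi\|\le1$, so $X\ge0$.

We need one standard fact~\cite{garnett}. Let a function be analytic in a
sector, continuous up to its sides except perhaps at the vertex, and at
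most one in modulus. Then minus the logarithm of its modulus at an
interior point is at least the Poisson average of the boundary values of
the same quantity. Zeros of the function only strengthen the inequality.
We call this the Poisson inequality.

The ratio $r=\psi_a/\psi_s$ starts from zero and obeys
\beq
r'=-iK\left[\Big(w-\frac{i\epsilon z}{q^2}\Big)r+\frac\lambda z(1-r^2)\right],
\qquad w=\frac1z+\sigma v-\frac z{q^2}\,.
\label{ric}
\eeq
At $z=iY$, $Y>0$, this gives
\beq
|r|'\le\frac KY\left[-|r|+\lambda(1-|r|^2)\right]
\label{cone}
\eeq
as long as $|r|<1$. The right side is negative for $t<|r|<1$, so
$|r|\le t$ at all times.

At the same point the Hermitian part of $iH$ is $D=K(M/Y+YA/q^2)\ge0$, and
the rest of $iH$ acts only on the active state. With
$\hat\psi=\psi/\psi_s$, the Schwarz inequality for $D$ gives
\beq
X'=2\re\langle s|D|\hat\psi\rangle
\le\|\hat\psi\|^2D_{ss}+\frac{\langle\hat\psi|D|\hat\psi\rangle}{\|\hat\psi\|^2}
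\le(1+t^2)\frac{K\lambda t}Y-\frac12\left(\ln\|\psi\|^2\right)'.
\eeq
We integrate this and use $-\ln\|\psi\|^2\le X$, which yields
\beq
X(iY)\le\frac{\kappa q}{\pi Y\cos^2\theta}\,.
\eeq
The map $z\to(z/Y)^\nu$, with $\nu=\pi/(\pi-\arctan0.02)=1.0064$, takes
the sector onto the upper half-plane. Applying the Poisson inequality at
$iY$ and dropping the contribution of the non-real side, we obtain the sum
rule
\beq
\int_0^\infty dy\,k(y/Y)\,X(y,q)\le\frac{\kappa q}{\cos^2\theta}\,,\qquad
k(x)=\frac{\nu\,x^{\nu-1}\sin(\nu\pi/2)}{1-2x^\nu\cos(\nu\pi/2)+x^{2\nu}}\,.
\label{sum}
\eeq
It holds for all $Y>0$, all $\theta<\pi/4$ and every function $v(q)$.

Without collisions one may take $\nu=1$ and $Y\to\infty$, and the sum rule
becomes $\int dy\,X\le\kappa q/\cos^2\theta$. For comparison, at small
$\theta$ the Landau--Zener formula gives $X=\kappa/|y_{\rm res}'|$ for a
resonance at $y_{\rm res}=1/|v|$, and therefore
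$\int dy\,X=\kappa\,(q-q_0)$ for a monotonic sweep. Repeated crossings,
interference and parametric resonance can thus redistribute the exponent
$X$ over momenta, but they cannot increase its integral.

For $Y=50$ we have $\phi\le k/2$. Indeed, $k>0.97$ for $1\le y\le4$, and
the ratio $k/\phi$ decreases for $y<1$ and increases for $y>4$. Therefore
\beq
\langle X\rangle\le\frac{\kappa q}{2N_0\cos^2\theta}\,,
\label{lin}
\eeq
and eqs.~(\ref{par}), (\ref{apriori}) and (\ref{jensen}) give our first
bound:
\beq
|L(T)|\le|L_0|+\frac38\chi\left[1-\exp\left(-6.6\cdot10^8\,
\frac{|\dm|\tan^2\theta}{T^3}\right)\right].
\label{LT}
\eeq

As $T\to0$ this bound loses its dependence on $\theta$, because it lets the
resonance stay in the thermal spectrum for ever. To remove this defect we
evaluate $\psi_s$ on the two rays $z=Re^{i\vartheta}$ with
$\vartheta=\pi/8$ and $\vartheta=\pi/4$. From now on we assume
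\beq
\sin2\theta\le10^{-2},\qquad K\ge15\,.
\label{range}
\eeq
For $\nu_e$ the second condition holds if $|\dm|\ge10^{-7}$. Put
\beq
d=\sin\vartheta\,,\quad u=1+\frac{R^2}{q^2}\,,\quad
\ell=\frac R{q^2+R^2}\,,\quad y_\sigma=-\frac\sigma v\,.
\eeq
When $y_\sigma$ is positive it is the resonance momentum in the absence of
the thermal potential. Note that $\int dq\,\ell\le\pi/2$.

On the rays $-\im w=du/R$, whatever the value of $v$. Equation~(\ref{ric})
then gives $|r|'\le(K/R)[-d|r|+\lambda(1+|r|^2)]$. It follows that
$|r|\le2\lambda/d$ and that $\psi_s$ does not vanish. We may therefore
define
\beq
\cX(z)=-2\ln\psi_s=2iK\lambda\int dq\,\frac{r+t}z\,,\qquad X=\re\cX\,.
\label{cX}
\eeq
Time integrals without limits run from $q_0$ to the current time.

We compare $r$ with $r_0=-t/(zw)$, which satisfies
\beq
|r_0|\le\frac t{du}\,,\qquad
\left|\frac{r_0+t}z-\frac t{z-y_\sigma}\right|\le\frac{t\,\ell}{d^2}\,.
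\label{r0}
\eeq
The difference in the second inequality equals $t(1/w_0-1/w)/z^2$, where
$w_0=1/z+\sigma v$ and $|w_0|\ge d/R$. Using $\lambda-t=\lambda t^2$, one
finds that $r_1=r-r_0$ obeys exactly
\beq
r_1'=-iK\left[w-\frac{i\epsilon z}{q^2}-\frac{\lambda(r+r_0)}z\right]r_1
-r_0'-\frac{K\epsilon z}{q^2}\,r_0-\frac{iK\lambda}z\,(t^2-r_0^2)\,.
\label{r1}
\eeq
Since $|r+r_0|\le3\lambda/d$, the first term damps $r_1$ at a rate of at
least $(Kd/R)(1-3\lambda^2/d^2)\ge0.999\,Kd/R$. Hence
$(0.999\,Kd/R)\int dq\,|r_1|$ is at most the initial value
$|r_1(q_0)|\le t/d$ plus the integrals of the moduli of the three source
terms. These are
\begin{align}
\int dq\,|r_0'|&\le\frac t{d^2}\,(1+J)\,,\qquad
J\equiv R\int dq\,\frac{|v'|}{u^2}\,,\label{s1}\\
\int dq\,\frac{K\epsilon R}{q^2}|r_0|&\le0.02\,\frac{\pi Kt}{2d}\,,\\
\int dq\,\frac{K\lambda}R|t^2-r_0^2|&\le K\lambda t^2\Big(1+\frac1d\Big)
\left[\frac{4(\beta\Lambda)^{3/4}}{d\,R^{1/4}}+\frac\pi{2d^2}\right].
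\label{s3}
\end{align}
In eq.~(\ref{s1}) we used $|w'|\le|v'|+2R/q^3$ and
$\int dq\,2R^2/(q^3u^2)\le1$. In eq.~(\ref{s3}) we used eq.~(\ref{r0})
together with $|z-y_\sigma|\ge d\max(R,|y_\sigma|)$ and
\beq
|y_\sigma|\ge\frac{q^{4/3}}{\beta\Lambda}\,.
\label{escape}
\eeq
We insert these estimates in eq.~(\ref{cX}) and use eq.~(\ref{range}) and
$d>0.382$. The result is
\beq
|\cX-\cX_0|\le\frac\kappa{d^2}\left[0.6
+4.7\,\lambda t\,\frac{(\beta\Lambda)^{3/4}}{R^{1/4}}
+\frac{0.32\,J}{Kd}\right],\qquad
\cX_0=\frac\kappa\pi\int\frac{i\,dq}{z-y_\sigma}\,.
\label{err}
\eeq
Of the constant 0.6, the part $1/2$ comes from eq.~(\ref{r0}), and the
terms from eq.~(\ref{r1}) add less than 0.09.

The quantity $J$ measures how fast the potential varies. No assumption
about it is needed, because the kinetic equations limit it. By
eq.~(\ref{lin}), $n(q)\le0.28\,\kappa q$. At every earlier time $q_1$,
eq.~(\ref{apriori}) therefore gives
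\beq
|L|\le|L_0|+0.105\,\chi\kappa q_1\,,\qquad
|L'|\le0.94\,\chi K\lambda\,\min(0.28\,\kappa q_1,\,n)^{1/2},
\eeq
where $n$ refers to the current time. We substitute this in
$|v'|\le\beta q^{-4/3}(|L'|+4|L|/3q)$. For the term with $L'$ we use
$u\ge1$ and $\int_0^\infty dq\,q^{-4/3}\min(cq,n)^{1/2}=9c^{1/3}n^{1/6}$.
For the term with $L$ we use $u^{-2}\le\min(1,q^4/R^4)$. This gives
\beq
J\le\beta\left[5.6\,\chi K\lambda\kappa^{1/3}n^{1/6}R
+1.5\,|L_0|R^{-1/3}+0.46\,\chi\kappa R^{2/3}\right].
\label{J}
\eeq

Next we carry this information back to real momenta. We use the decreasing
function
\beq
h(y)=\frac1{2+y^5/1000}\ \ge\ \phi(y)\,.
\label{h}
\eeq
The inequality is elementary.\footnote{For $y\le2$ one has $h>0.49$. For
$y\ge2$ we need $Q=e^y+1-2y^2-y^7/1000\ge0$. There $Q$ is convex, since
$4e^{-y}+0.042\,y^5e^{-y}<1$, as one sees by bounding the two terms
separately on $[2,2.5]$, $[2.5,3]$, $[3,4]$ and $[4,\infty)$. At $y=2.4$
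one has $Q=0.0445$ and $dQ/dy=0.0855$, so the tangent at this point is
positive for all $y\ge2$.}
For the sector $0<\arg z<\pi/4$, the Poisson weight of either side seen
from the point $Re^{i\pi/8}$ is $\Pi(y/R)\,dy/y$, where
$\Pi(x)=(4/\pi)\,x^4/(1+x^8)=\Pi(1/x)$. The Poisson inequality reads
\beq
X(Re^{i\pi/8})\ge\int_0^\infty\frac{dy}y\,\Pi(y/R)
\left[X(y)+X(ye^{i\pi/4})\right].
\label{poi}
\eeq
For $X_0=\re\cX_0$ the same relation holds with equality, the boundary
value on the real side being $\kappa\int dq\,\delta(y-y_\sigma)$. To see
this, note that $\re[i/(z-y_\sigma)]$ is the limit of the bounded harmonic
functions $\re[i/(z-y_\sigma+i\eta)]$ as $\eta\to+0$.

We want to superpose the weights $\Pi$ so as to form $h$. The function
$\re[zh(z)]$ is bounded and harmonic for $|\arg z|\le\pi/8$, and it is even
in $\arg z$. Its Poisson formula is
\beq
y\,h(y)=2\int_0^\infty dR\,\Pi(y/R)\,m(R)\,,\qquad
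m(R)=\re\left[e^{i\pi/8}h(Re^{i\pi/8})\right].
\eeq
Here $m=2\cos(\pi/8)\,|h(Re^{i\pi/8})|^2$ is positive, which is the reason
for our choice of rays. We may thus subtract the equality for $X_0$ from
eq.~(\ref{poi}), multiply by $2m(R)$ and integrate over $R$:
\begin{align}
\int_0^\infty dy\,hX\le\kappa\int_{y_\sigma>0}dq\,h(y_\sigma)
&+2\int_0^\infty dR\,m(R)\,|X-X_0|(Re^{i\pi/8})\nonumber\\
&+\int_0^\infty dR\,h(R)\,|X-X_0|(Re^{i\pi/4})\,.
\label{local}
\end{align}
This is the localized sum rule. Its first term counts the time that the
resonance spends in the thermal spectrum.

All the integrals now reduce to the moments
\beq
h_j=\int_0^\infty dy\,y^jh
=\frac{\pi\,2000^{(j+1)/5}}{10\sin[(j+1)\pi/5]}\,,\qquad
\int_0^\infty dR\,R^jm=h_j\cos\frac{j\pi}8\le h_j\,.
\eeq
The second formula follows by rotating the contour. We need $h_0<2.45$,
$h_1<6.91$, $h_{-1/4}<2.165$, $h_{-1/3}<2.13$ and $h_{2/3}<4.58$. Since $h$
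decreases, eq.~(\ref{escape}) bounds the first term of eq.~(\ref{local}) by
\beq
\frac34\,h_{-1/4}\,\kappa(\beta\Lambda)^{3/4}
<0.901\,N_0\,\kappa(\beta\Lambda)^{3/4}.
\eeq
For the other two we use eqs.~(\ref{err}) and (\ref{J}). Summed over the
two rays with weights 2 and 1, the factors $d^{-2}$ and $d^{-3}$ give less
than 15.7 and 38.6. The term proportional to $\lambda t$ then adds less
than 0.003 to the coefficient 0.901. With eqs.~(\ref{apriori}),
(\ref{jensen}) and (\ref{h}) we arrive at the main result. {\it Under the
conditions (\ref{hyp}) and (\ref{range}), every solution of
eqs.~(\ref{qke})--(\ref{L}) satisfies at all times}
\beq
\Lambda\le|L_0|+\frac38\chi n\,,\qquad
n\le1-\exp\left[-0.91\,\kappa(\beta\Lambda)^{3/4}-E\right],
\label{main}
\eeq
\beq
E=13\,\kappa+270\,\chi\beta\lambda\kappa^{4/3}n^{1/6}
+\frac{\beta\kappa}K\left(22\,|L_0|+15\,\chi\kappa\right).
\label{E}
\eeq
The time no longer appears, so the same inequalities hold for the largest
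values reached in the whole evolution. One may set $n=1$ in $E$ to make the
remainder independent of the solution.

The temperature $T_*$, and with it the flavor, cancels in the leading term:
\beq
0.91\,\kappa\beta^{3/4}\le4.3\cdot10^9\,\alpha\,,\qquad
\alpha\equiv|\dm|^{1/4}\sin^22\theta\,.
\eeq
The inequalities $1-e^{-x}\le x$ and $c\Lambda^{3/4}\le(3\Lambda+c^4)/4$
turn eq.~(\ref{main}) into
\beq
|L|\le6.8\cdot10^{36}\,\chi^4\,|\dm|\sin^82\theta+4|L_0|+\frac32\chi E\,.
\label{eighth}
\eeq

As an example take the case studied in ref.~\cite{dhps}: $\nu_e$,
$\dm=-1$, $\chi=1$ and $L_0\sim10^{-10}$. With $a=10^{10}\sin^22\theta$ and
$1\le a\le10$, eq.~(\ref{main}) implies
\beq
n\le1-\exp\left[-0.207\,a\,n^{3/4}-1.2\cdot10^{-4}a
-5\cdot10^{-4}a^{11/6}n^{1/6}\right].
\eeq
The right side is concave in $n$ and positive at $n=0$. Any value of $n$
that violates the inequality is therefore an upper limit, and each of the
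following entries can be checked by one substitution.
\begin{center}
\begin{tabular}{c|ccccc}
$10^{10}\sin^22\theta$&1&2&3&5&10\\ \hline
$n<$&0.003&0.034&0.13&0.44&0.85\\
$|L|<$&0.0012&0.013&0.049&0.17&0.32
\end{tabular}
\end{center}
The remainder $E$ makes up about 10\% of the exponent in the first column
and less than 4\% in the others.

We now show that the leading term of eq.~(\ref{main}) cannot be much
improved. The derivation treated $K$, $\beta$, $\theta$ and $L_0$ as
independent, and we do the same here. Take $g_\sigma=f$, so that
$\rho_{ss}=fP$ exactly. A solution exists by Picard iteration, since $L$
is a bounded, causal and Lipschitz functional of $v$. Fix $\delta>0$ and
$q_0\le1$, and set
\beq
G=\frac{\beta\kappa}{4\zeta(3)}\,,\qquad K=G^2,\qquad
L_0=\frac{\delta\,G^4}\beta\,,\qquad q\le5G^3.
\eeq
We first let $\theta\to0$ at fixed $G$, so that $\beta\propto\theta^{-2}$,
and then let $G\to\infty$.

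Write $P=2\re(1-\psi_s)-|1-\psi_s|^2$. For real $y$, eq.~(\ref{psi}) gives
$|\psi_a|\le K\lambda q/y$, and hence
\beq
|1-\psi_s|\le\min\left[2,\ \frac{K\lambda tq}y
+\frac12\Big(\frac{K\lambda q}y\Big)^2\right].
\eeq
Thus $\int dy\,\phi\,|1-\psi_s|^2=O(\theta^3)$, which vanishes even after
multiplication by $\beta$. In $\int dy\,\phi\,(1-\psi_s)$ we rotate the
contour to $\arg z=\pi/4$. This is allowed because $\psi_s$ is bounded in
between, while $\phi$ is analytic and decays exponentially. On that ray
$\cX=O(\theta^2/R)$, so $2(1-\psi_s)=\cX+O(\theta^4/R^2)$. We replace $\cX$
by $\cX_0$, using eqs.~(\ref{err}) and (\ref{J}), and rotate the contour
back. This gives the two-sided estimate
\beq
\int_0^\infty dy\,\phi P_\sigma
=\kappa\int_{y_\sigma>0}dq\,\phi(y_\sigma)+O(E)+O(\theta^3)\,,
\eeq
with an absolute constant in $O(E)$.

Since $n\le0.28\,\kappa q$, the three terms of $\beta E$ are $O(G)$,
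$O(G^{3/2})$ and $O(G^3)$. In the variables $Z=\beta L/G^4$ and
$\tau=q/G^3$, eq.~(\ref{L}) therefore becomes
\beq
Z(\tau)=\delta+\int_0^\tau d\tau_1\,{\rm sign}(Z)\,
\phi\big(\tau_1^{4/3}/|Z|\big)+O(1/G)\,.
\eeq
The integrand is Lipschitz in $Z$ for $Z\ge\delta/2$. By Gronwall's
inequality, $Z$ tends to the solution of
\beq
\frac{dZ}{d\tau}=\phi\big(\tau^{4/3}/Z\big)\,,\qquad Z(0)=\delta\,.
\label{ode}
\eeq
This is the late time equation of ref.~\cite{dolgov01}, obtained here as a
controlled limit.

The solution of eq.~(\ref{ode}) stays above any curve that starts below it
and whose slope nowhere exceeds $\phi(\tau^{4/3}/Z)$. One such curve is
$Z=\tau^{4/3}/1.8$ for $\tau\le0.216$, continued by straight lines through
the following points.
\begin{center}
\begin{tabular}{c|cccccc}
$\tau$&0.216&1.7&2.5&3.3&4.1&5\\
$Z$&0.072&0.74&1.06&1.32&1.51&1.64\\ \hline
$y=\tau^{4/3}/Z$&1.800&2.742&3.201&3.722&4.346&5.213\\
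$\phi(y)>$&0.459&0.455&0.400&0.327&0.241&0.147\\
slope to the left $\le$&0.445&0.451&0.400&0.325&0.238&0.145
\end{tabular}
\end{center}
On each straight piece $y$ lies between 1.79 and its value at the right
end. Since $\phi(1.79)>0.458$ and $\phi$ has a single maximum, the table
verifies the condition on the slope. So $Z(5)>1.64$ for every $\delta>0$.

For these solutions $E$ is negligible and $L_0$ is an arbitrarily small
fraction of $\Lambda$. The coefficient 0.91 in eq.~(\ref{main}) therefore
cannot be replaced by any number below $1.64^{1/4}/N_0=0.627$. The eighth
power of $\sin2\theta$ in eq.~(\ref{eighth}) is attained, and the room left
in its coefficient amounts to a factor of at most 1.21 in $\sin2\theta$.

Two extensions need no new work. The first concerns $e^+e^-$ annihilation,
after which $T$ should be read as the neutrino temperature. The ratio of
the Hubble rate to $T^2$ then increases, which multiplies the right side of
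eq.~(\ref{qke}) by a function of $q$ lying between 0 and 1. This factor
enters every time integral above except that of $|r_0'|$, so all the upper
bounds remain true.

The second concerns the sum rule~(\ref{sum}) with several active flavors.
Shift $M$ again so that its lowest eigenvalue is zero. Let $b$ be its
active--sterile column, and suppose that the lowest eigenvalue $\mu$ of its
active block exceeds $M_{ss}$. On that block, replace $\sigma vA$ by any
momentum independent Hermitian matrix, and $(1+i\epsilon)A$ by $B_1+iB_2$
with $0\le B_2\le0.02B_1$. Let the gain term lie between 0 and
$2K\chi fyB_2/q^2$, and let the initial state be purely active and at most
$\chi f$. Then $r$ is a vector, the bracket in eq.~(\ref{cone}) becomes
$-(\mu-M_{ss})|r|+|b|(1-|r|^2)$, and nothing else changes.
Equations~(\ref{sum}) and (\ref{lin}) hold with $\kappa=2\pi KM_{ss}$ and
$\tan2\theta=2|b|/(\mu-M_{ss})$, and they limit the asymmetry summed over
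the active flavors.

We can now compare with earlier work. The limit $3/8$ of
refs.~\cite{fv,buras} is what eq.~(\ref{main}) gives for $\chi=1$ and
$\alpha\to\infty$. In the example above our bound is lower by a factor of
about 8 at $\sin^22\theta=3\cdot10^{-10}$ and about 300 at $10^{-10}$. At
$T=1$~MeV and $|\dm|<1$, ref.~\cite{buras} finds the maximum
$L\simeq0.05\,|\dm|^{3/4}$. Equation~(\ref{LT}) gives
$6.2\cdot10^7|\dm|\sin^22\theta$, which is smaller for
$\alpha<8\cdot10^{-10}$. The combination $\alpha L^{3/4}$ is not new. It
appears in the saddle point estimate of ref.~\cite{dolgov01}, and the loss
of adiabaticity at small mixing was studied in ref.~\cite{dibari01}. What
is new is that no solution can do better, whatever the motion of the
resonance. In particular, the bounds do not depend on how the question of
sign oscillations is settled.

The results have limits. They concern a homogeneous plasma and the
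collision term of eq.~(\ref{qke}), with damping proportional to momentum,
and we have not proved them for the full collision integral. For $\alpha$
well above $10^{-9}$, eq.~(\ref{main}) says little more than
$|L|\le|L_0|+3\chi/8$. The solutions that nearly attain the bound use a
limit of the parameters and a seed proportional to the final asymmetry.
That a seed of $10^{-10}$ does grow to order 0.1 at physical parameters
still rests on the numerical and approximate work of
refs.~\cite{fv,comment,dolgov01,dibari01}.

To summarize, analyticity in momentum gives a sum rule for the production
of sterile neutrinos that survives collisions, the thermal potential and
arbitrary feedback from the asymmetry. Combined with the resonance
condition, it bounds the asymmetry by an explicit function of $\dm$ and
$\theta$. At small mixing the leading term of this bound is proportional
to $|\dm|\sin^82\theta$, and its coefficient is close to the best possible
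one.

\end{document}
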